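\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Pic}{{\rm Pic}\,}
\newcommand{\Aut}{{\rm Aut}\,}

\title[Ten points and infinitely many real forms]{Blow-ups of the plane at ten points with infinitely many real forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give explicit blow-ups of the complex projective plane at ten points which have infinitely many pairwise non-isomorphic real forms. By a theorem of Benzerga, ten is the least possible number. We also show that a smooth complex projective rational surface of Picard number $\rho$ with infinitely many real forms exists if and only if $\rho\ge 11$.
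\end{abstract}

\maketitle

\section{Introduction}

All surfaces are smooth and projective, and the base field is $\C$ unless another one is named. A real form of a surface $V$ is an $\R$-scheme whose complexification is isomorphic to $V$. Real forms are counted up to isomorphism over $\R$. Blow-ups at infinitely near points are allowed.

Kharlamov \cite{Kh02} asked whether a rational surface has only finitely many real forms. After the work of Lesieutre \cite{Le18} in dimension six and of Dinh and Oguiso \cite{DO19} on blow-ups of K3 surfaces, Dinh, Oguiso and Yu \cite{DOY23} gave a negative answer. Their surface has Picard number $19$, as does the variant mentioned in \cite{DOYZ26}. (See \cite{Bo21}, \cite{DGLOWY} for related results.) In the other direction, Benzerga proved the following.

\begin{theorem}[{\cite[Theorem 1]{Be16}}]\label{Benzerga}
A rational surface with infinitely many real forms is a blow-up of $\P^2$ at ten or more points, and it has an automorphism of positive entropy.
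\end{theorem}

The purpose of this paper is to show that Benzerga's bound is attained.

\medskip

To describe the surfaces, let $(u,v)$ be affine coordinates on $\P^2$. For each of the three cube roots of unity $\zeta$, blow up the point at infinity of the line $u=\zeta v$, and then the infinitely near point given by the direction of this line. Call the result $S$. For a real number $a>1$, let
$$X_a\to S$$
be the blow-up of the three points $(0,0)$, $(a,0)$, $(1-a,0)$ and of the point infinitely near to $(0,0)$ given by the direction of the line $u=0$. Thus $X_a$ is a blow-up of $\P^2$ at ten points. It is defined over $\R$, and over $\Q$ if $a$ is rational.

\begin{theorem}\label{Main}
For every real number $a>1$, the rational surface $X_a$, of Picard number $11$, has infinitely many pairwise non-isomorphic real forms.
\end{theorem}

No genericity is assumed; one may take $a=2$. Finiteness for ten points was asserted in \cite{Kh02}, but as reported in \cite[Section 2]{Be16}, the argument there applies only to unnodal Coble surfaces. Theorem \ref{Main} shows that the general assertion is false. Together with a second construction, it determines all the Picard numbers that occur.

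\begin{theorem}\label{Range}
A rational surface of Picard number $\rho$ with infinitely many real forms exists if and only if $\rho\ge 11$. For each such $\rho$ there is one defined over $\Q$.
\end{theorem}

The surfaces of \cite{DO19} and \cite{DOY23} are obtained from a surface that already has a large automorphism group, by blowing up points on a curve fixed by many involutions. This cannot work in Picard number $11$, because a rational surface of Picard number at most $10$ has no automorphism of positive entropy. We vary the surface instead. Each $X_a$ carries an explicit real structure $\sigma_a$. We show that the complex surfaces $X_a$ and $X_{a+3}$ are isomorphic, whereas the real surface $(X_a,\sigma_a)$ determines $a$ up to finitely many possibilities. The proof needs no description of $\Aut(X_a)$.

The isomorphisms come from the geometry of the sixth Painlev\'e equation. Without its tenth point, $X_a$ is one of Okamoto's compactified spaces of initial conditions, and the maps in Lemma \ref{plane}(3) are B\"acklund transformations (\cite{Ok79}, \cite{Ok87}, \cite{Sa01}). The tenth point is an isolated fixed point of the symmetry $(u,v)\mapsto(u,\zeta v)$, which explains why it is compatible with these maps. We verify what we need directly. Twisting by involutions to produce infinitely many real forms is Lesieutre's idea \cite{Le18}. Our examples with $\rho\ge 12$ follow the strategy of \cite{DO19} and \cite{DOY23}, applied to a smaller surface.

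\medskip

Section \ref{sect2} introduces a family of conic bundles and compares it with the plane models above. Theorem \ref{Main} is proved in Section \ref{sect3}, and Theorem \ref{Range} in Section \ref{sect4}.

\section{Preliminaries}\label{sect2}

A real structure on a surface is an antiholomorphic involution. Isomorphism classes of real forms of $V$ correspond bijectively to $\Aut(V)$-conjugacy classes of real structures on $V$ (\cite[2.6]{BS64}). A real structure acts on $\Pic(V)$ by sending the class of a curve to the class of its image. This action preserves the intersection form, the canonical class and the nef cone. We write $c$ for complex conjugation of the coordinates.

\medskip

We view the Hirzebruch surface $\F_2$ as two copies of ${\mathbb A}^1\times\P^1$, with coordinates
$$(x,y)\quad\text{and}\quad (1/x,w),\qquad w=y/x^2.$$
The sections $y=\infty$ and $y=0$ have self-intersection numbers $-2$ and $2$.

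Let $P(x)$ be a monic cubic polynomial with three distinct nonzero roots, and let $\alpha,\beta$ be distinct nonzero numbers. Let
$$Z=Z(P;\alpha,\beta)\to\F_2$$
be the blow-up of the following nine points:
\begin{itemize}
\item for each root $e$ of $P$, the point $(e,0)$ and the infinitely near point given by the direction of the fiber $x=e$;
\item the two points $w=\alpha$ and $w=\beta$ of the fiber $x=\infty$;
\item the point $(0,0)$.
\end{itemize}
Then $Z$ has Picard number $11$, and $x:Z\to\P^1$ is a conic bundle. Let $B$ and $B'$ be the proper transforms of the sections $y=\infty$ and $y=0$. The singular fibers are
$$C_e+2M_e+C'_e\ \ (x=e),\qquad A+G_1+G_2\ \ (x=\infty),\qquad E+E'\ \ (x=0).$$
Here $C_e$, $A$, $E$ are the proper transforms of the fibers of $\F_2$, the curve $M_e$ is the second exceptional curve over $(e,0)$, and $G_1,G_2$ lie over $w=\alpha,\beta$.

The nine curves $A,B,B',C_e,C'_e$ are $(-2)$-curves. Their only intersections with one another are
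\begin{equation}\label{graph}
A\cdot B=A\cdot B'=B\cdot C_e=B'\cdot C'_e=1.
\end{equation}
The curves $M_e,G_1,G_2,E,E'$ are $(-1)$-curves. Among the nine curves above, $G_1$ and $G_2$ meet only $A$. In the coordinate $w$ on $A$,
\begin{equation}\label{four}
A\cap B=\infty,\quad A\cap B'=0,\quad A\cap G_1=\alpha,\quad A\cap G_2=\beta .
\end{equation}

\begin{lemma}\label{iota}
The map
$$\iota(x,y)=\Big(x,\ \frac{\alpha\beta\,xP(x)}{y}\Big)$$
is a biregular involution of $Z$. It preserves $A$, and it exchanges $B$ with $B'$, $C_e$ with $C'_e$, and $G_1$ with $G_2$.
\end{lemma}

\begin{proof}
The map is biregular over the values of $x$ with smooth fiber, and it exchanges the two sections. Near $x=e$, put $s=x-e$. There $Z$ is the toric surface in the coordinates $(s,y)$ with rays
$$(0,1),\ (1,1),\ (2,1),\ (1,0),\ (0,-1),$$
corresponding to $B',C'_e,M_e,C_e,B$. Multiplication of $y$ by a unit in $s$ is biregular, and up to such a factor $\iota$ is $y\mapsto s/y$. This map acts on the rays by $(i,j)\mapsto(i,i-j)$, so it preserves the fan and exchanges $C_e$ with $C'_e$. The same argument, without the ray $(2,1)$, applies at $x=0$.

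Near $x=\infty$ we have $\iota^*w=\alpha\beta\,x^{-3}P(x)/w$. This is biregular on $\F_2$ and induces $w\mapsto\alpha\beta/w$ on the fiber $x=\infty$. It therefore exchanges the two centers on that fiber.
\end{proof}

We now turn to the plane models. Let $p=(p_0,p_1,p_2)$ be a triple of distinct numbers, and put $O_j=(p_j,0)\in S$. Let $X(p)$ be the blow-up of $S$ at $O_0,O_1,O_2$ and at the point infinitely near to $O_0$ given by the direction of the line $u=p_0$. In this notation,
$$X_a=X(0,a,1-a).$$
For $j=0,1,2$, define a triple $r_j(p)=p'$ by
$$p'_j=-p_j,\qquad p'_k=p_k+p_j\quad(k\ne j).$$

\begin{lemma}\label{plane}
Fix $j$, and put
$$x=\frac{u-p_j}{v},\qquad y=(x^3-1)\,v.$$
\begin{enumerate}
\item These coordinates identify the blow-up of $S$ at $O_j$ with the blow-up of $\F_2$ at the six points
$$(\zeta,0),\quad(\zeta,-3p_j\zeta^2)\qquad(\zeta^3=1).$$
If $p_j=0$, the second point is understood to be infinitely near to the first, in the direction of the fiber. The exceptional curve over $O_j$ is the section $y=0$. The line $v=0$ is the fiber $x=\infty$, and $w=u-p_j$ on it.
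\item $X_a\simeq Z(x^3-1;a,1-a)$, compatibly with $c$.
\item If the entries of $r_j(p)$ are distinct, then $X(p)\simeq X(r_j(p))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The blow-up of $\P^2$ at $O_j$ is ruled by $x$. The fiber coordinate is $v$ for finite $x$, and $xv=u-p_j$ near $x=\infty$. Blow up the point at infinity of each of the three fibers $x=\zeta$, and contract the proper transforms of these fibers. The new fiber coordinate is $y$ for finite $x$, and
\begin{equation}\label{w}
w=y/x^2=(1-x^{-3})(u-p_j)
\end{equation}
near $x=\infty$. So we obtain $\F_2$, and the contracted curves go to the points $(\zeta,0)$.

It remains to locate the three points given by the directions of the lines $u=\zeta v$. On such a line $x=\zeta-p_j/v$, so $y$ tends to $-3p_j\zeta^2$ as $v\to\infty$. If $p_j=0$, the line is the contracted curve itself, and the point in question is its intersection with the new fiber. This proves (1).

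\smallskip

(2) Apply (1) with $j=0$ and $p=(0,a,1-a)$. The line $u=0$ is the fiber $x=0$, so the tenth center is $(x,y)=(0,0)$.

\smallskip

(3) We may assume $p_j\ne0$. Put $p'=r_j(p)$, and describe both $X(p)$ and $X(p')$ by (1), with the same index $j$. Consider the automorphism of $\F_2$ given by
$$h(x,y)=(x,\ y+3p_jx^2),\qquad h^*w=w+3p_j.$$
On the fiber $x=\zeta$, it maps $\{0,-3p_j\zeta^2\}$ onto $\{0,-3p'_j\zeta^2\}$. For $k\neq j$, it maps the point $w=p_k-p_j$ of the fiber $x=\infty$ to the point
$$w=p_k+2p_j=p'_k-p'_j.$$
So $h$ matches all the centers, except possibly the last one.

If $j=0$, the last center is $(x,y)=(0,0)$ for both surfaces, and $h$ fixes it. If $j\ne0$, then by \eqref{w} the line $u=p_0$ is tangent at $O_0$ to the curve $w=p_0-p_j$. The corresponding statement holds for $p'$. Since $h$ permutes the curves $w={\rm constant}$, it matches the last centers in this case too.
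\end{proof}

\section{Proof of Theorem \ref{Main}}\label{sect3}

Throughout this section $a$ and $b$ are real numbers greater than $1$. We identify $X_a$ with $Z(x^3-1;a,1-a)$ by Lemma \ref{plane}(2), and use the same names for the curves on $X_a$ and on $X_b$.

\begin{lemma}\label{shift}
The complex surfaces $X_a$ and $X_{a+3}$ are isomorphic.
\end{lemma}

\begin{proof}
We have
\begin{align*}
(0,a,1-a)&\overset{r_1}{\longmapsto}(a,-a,1)
\overset{r_0}{\longmapsto}(-a,0,a+1)
\overset{r_2}{\longmapsto}(1,a+1,-a-1)\\
&\overset{r_1}{\longmapsto}(a+2,-a-1,0)
\overset{r_0}{\longmapsto}(-a-2,1,a+2)
\overset{r_2}{\longmapsto}(0,a+3,-a-2).
\end{align*}
Since $a>1$, each of these triples has distinct entries. Now apply Lemma \ref{plane}(3) six times.
\end{proof}

The involution $\iota$ of $X_a$ has real coefficients, so it commutes with $c$. Hence
$$\sigma_a:=c\circ\iota$$
is a real structure on $X_a$. By Lemma \ref{iota},
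\begin{equation}\label{sigma}
\sigma_a(A)=A,\quad \sigma_a(B)=B',\quad \sigma_a(C_\zeta)=C'_{\bar\zeta},\quad \sigma_a(G_1)=G_2.
\end{equation}

The next lemma is what allows us to distinguish real forms. Its proof uses only the nine $(-2)$-curves in \eqref{graph}, so we need not know the nef cone of $X_a$.

\begin{lemma}\label{finite}
There are only finitely many nef classes $L\in\Pic(X_a)$ such that
$$\sigma_a(L)=L,\qquad K_{X_a}\cdot L=0,\qquad L^2=4.$$
\end{lemma}

\begin{proof}
The space $K_{X_a}^\perp\subset\Pic(X_a)\otimes\Q$ has dimension $10$. We claim that the ten classes
$$A,\ B,\ B',\ C_\zeta,\ C'_\zeta,\ G_1-G_2$$
form a basis of it. They all lie in $K_{X_a}^\perp$. The sets $\{B,C_\zeta\}$ and $\{B',C'_\zeta\}$ span two orthogonal lattices of type $D_4$. The classes
$$A+2B+2B'+\sum_\zeta(C_\zeta+C'_\zeta)\qquad\text{and}\qquad G_1-G_2$$
are orthogonal to these lattices and to each other, and have squares $2$ and $-2$. The claim follows.

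By \eqref{sigma}, a class $L$ as in the statement can therefore be written as
$$L=rA+s(B+B')+\sum_\zeta t_\zeta\,(C_\zeta+C'_{\bar\zeta}),\qquad r,s,t_\zeta\in\Q .$$
Since $L$ is nef, the numbers
\begin{align*}
m&:=L\cdot A=2s-2r,\\
n_\zeta&:=L\cdot C_\zeta=L\cdot C'_{\bar\zeta}=s-2t_\zeta,\\
l&:=L\cdot B=L\cdot B'=r-2s+\textstyle\sum_\zeta t_\zeta
\end{align*}
are non-negative integers. Eliminating $r$ and the $t_\zeta$, we get
\begin{equation}\label{s}
s=2l+m+\sum_\zeta n_\zeta
\end{equation}
and
\begin{equation}\label{square}
4=L^2=rm+2sl+2\sum_\zeta t_\zeta n_\zeta=s^2-\frac{m^2}{2}-\sum_\zeta n_\zeta^2 .
\end{equation}

Suppose that one of the four numbers $m,n_\zeta$ equals $s$. Then the other three vanish by \eqref{s}, and \eqref{square} gives $4=s^2/2$ or $4=0$. This is impossible, as $s$ is an integer. So all four numbers are at most $s-1$, and
$$4\ \ge\ s^2-(s-1)\Big(m+\sum_\zeta n_\zeta\Big)\ \ge\ s^2-(s-1)s\ =\ s.$$
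By \eqref{s}, there are finitely many possibilities for $l,m,n_\zeta$. These numbers determine $L$.
\end{proof}

\begin{theorem}\label{RealMain}
For each $a>1$, there are only finitely many $b>1$ such that the real surfaces $(X_b,\sigma_b)$ and $(X_a,\sigma_a)$ are isomorphic.
\end{theorem}

\begin{proof}
Let $\mathcal N$ be the set of irreducible curves $\Gamma\subset X_a$ such that $\Gamma^2\in\{-1,-2\}$ and $L\cdot\Gamma\le2$ for at least one class $L$ as in Lemma \ref{finite}. For each such $L$, the lattice $L^\perp$ is negative definite by the Hodge index theorem. Hence only finitely many classes $\gamma$ satisfy $\gamma^2\in\{-1,-2\}$ and $0\le L\cdot\gamma\le 2$. A class of negative square contains at most one irreducible curve. By Lemma \ref{finite}, it follows that $\mathcal N$ is finite.

On $X_b$, consider the divisor
$$L_b=2A+2B+2B'+\sum_\zeta(C_\zeta+C'_\zeta).$$
It satisfies
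$$L_b\cdot A=L_b\cdot C_\zeta=L_b\cdot C'_\zeta=0,\qquad L_b\cdot B=L_b\cdot B'=1,\qquad L_b\cdot G_1=L_b\cdot G_2=2.$$
Thus $L_b$ is nef and $L_b^2=4$. It is also $\sigma_b$-invariant and orthogonal to $K_{X_b}$.

Now let $\varphi:X_b\to X_a$ be an isomorphism with $\varphi\circ\sigma_b=\sigma_a\circ\varphi$. Then $\varphi(L_b)$ is one of the classes in Lemma \ref{finite}. So the five curves
$$\varphi(A),\quad\varphi(B),\quad\varphi(B'),\quad\varphi(G_1),\quad\varphi(G_2)$$
belong to $\mathcal N$. By \eqref{four}, the last four meet the first one in four ordered points whose cross-ratio is $b/(1-b)$. This number determines $b$. As $\mathcal N^5$ is finite and does not depend on $b$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Lemma \ref{shift}, the real surfaces
$$(X_{a+3n},\sigma_{a+3n}),\qquad n=0,1,2,\dots,$$
are all real forms of $X_a$. By Theorem \ref{RealMain}, each of them is isomorphic to only finitely many of the others. Hence they represent infinitely many isomorphism classes.
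\end{proof}

\section{Proof of Theorem \ref{Range}}\label{sect4}

Theorem \ref{Benzerga} excludes $\rho\le10$, and the surface $X_2$ settles the case $\rho=11$. For the remaining values we blow up points on the curve $B'$ of the surface
$$Y:=Z(P;1,-1),\qquad P(x)=(x-1)(x-4)(x-9).$$
We use $x$ as a coordinate on $B'$.

We need the following standard facts about a relatively minimal rational elliptic surface with a section (see \cite{SS19}). Its canonical class is minus the class of a fiber, and its sections are $(-1)$-curves. The smooth points of the fibers form a group scheme over the base. Translation by a section is an automorphism of the surface.

\begin{lemma}\label{g}
There is an automorphism $g$ of $Y$ which preserves $B'$ and acts on it by
$$x-\tfrac{28}{3}\ \longmapsto\ 16\big(x-\tfrac{28}{3}\big).$$
\end{lemma}

\begin{proof}
We first find a triangle of $(-2)$-curves containing $B'$. We then take for $g$ a translation of the elliptic fibration defined by this triangle.

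\smallskip

{\it Step 1.} Let $J$ be the surface obtained from $Y$ by contracting $E'$. It is the blow-up of $\F_2$ at the eight base points of the anticanonical pencil
$$y^2=P(x)(x+\lambda),\qquad\lambda\in\P^1.$$
So $J$ is a relatively minimal rational elliptic surface. Let $F$ be the class of a fiber. The curves $G_1,G_2,B'$ are sections. The fiber over $\lambda=\infty$ is $2B+A+\sum C_e$, and $C'_e$ is a component of the fiber over $\lambda=-e$.

The sections $G_1$ and $G_2$ meet the same component of each fiber. This component is $A$ for $\lambda=\infty$, and otherwise it is the proper transform of the irreducible curve $y^2=P(x)(x+\lambda)$. Let $\Lambda$ be the section which is linearly equivalent to $2G_2-G_1$ on the generic fiber. By the group law, $\Lambda$ meets these same components. Hence $\Lambda-2G_2+G_1$ is numerically a multiple of $F$, and $\Lambda^2=-1$ gives
$$\Lambda\equiv2G_2-G_1+2F.$$
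In particular, on $J$,
$$\Lambda\cdot A=1,\qquad\Lambda\cdot C'_e=0,\qquad\Lambda\cdot B'=2.$$

To find $\Lambda\cap B'$, observe that
$$P(x)=x(x-7)^2-36=\big(x-\tfrac{28}{3}\big)\big(x-\tfrac73\big)^2+\tfrac{400}{27}.$$
Write either expression as $(x-x_0)(x-\xi)^2+\kappa$, and put $q=(x-x_0)(x-\xi)$. On the smooth fiber $y^2=(x-x_0)P(x)$ we have
$$(y-q)(y+q)=\kappa\,(x-x_0).$$
So $y-q$ has a simple zero at $(x_0,0)$, a simple zero on $G_1$, a double pole on $G_2$, and no other zero or pole. This means that $\Lambda$ passes through $(x_0,0)$. Therefore $\Lambda$ meets $B'$ transversally, exactly at $x=0$ and $x=28/3$.

The surface $Y$ is the blow-up of $J$ at the first of these points. On $Y$, the proper transform of $\Lambda$, still denoted by $\Lambda$, is a $(-2)$-curve, and
$$N:=A+B'+\Lambda$$
is a triangle of $(-2)$-curves. Its two vertices on $B'$ are $x=\infty$ and $x=28/3$. Moreover $C'_e\cdot N=1$, and $C'_e$ meets $B'$ at $x=e$.

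\smallskip

{\it Step 2.} Let $D\subset Y$ be the proper transform of the smooth fiber $y^2=xP(x)$. Then $D\in|-K_Y|$, so $D$ is disjoint from $N$. By Riemann--Roch, $K_Y+N$ is effective. Hence there is a divisor $N'\in|N|$ containing $D$.

Write $N'=N_1+N_2$, where $N_1$ is supported on $N$ and $N_2$ has no component in common with $N$. Each component of $N$ is orthogonal to $N$, hence to $N'$. Thus $N_2\cdot N=0$, so $N_2$ is disjoint from $N$. Then $N_1$ is orthogonal to each component of $N$, so it is a multiple of $N$. Since $N_2\ne0$ and $N'\sim N$, we get $N_1=0$.

Consequently $N$ and $N'$ span a pencil without base points. It defines an elliptic fibration on $Y$, with the curves $C'_e$ as sections. Since $K_Y^2=-1$, the relatively minimal model $Y\to J'$ contracts a single $(-1)$-curve, to a point $z$. The contracted curve meets $D\in|-K_Y|$ transversally at one point. So the image of $D$ is a smooth curve of genus one which passes through $z$ and is contained in a fiber. It is therefore a smooth fiber of $J'$.

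The curves $C'_9$ and $C'_4$ have self-intersection number $-2$, while their images in $J'$ are $(-1)$-curves. Hence both images pass through $z$. The translation of $J'$ taking the first image to the second one thus fixes $z$, and it lifts to an automorphism $g$ of $Y$.

Both sections meet the fiber $N$ in the component $B'$, so $g$ preserves each component of $N$. Thus $g|_{B'}$ fixes $\infty$ and $28/3$, and it sends $9$ to $4$. This gives the stated formula.
\end{proof}

Fix $k\ge1$. For $n\ge0$, let $Y_n$ be the blow-up of $Y$ at the $k$ points of $B'$ given by
$$x=\tfrac{28}{3}+16^nj,\qquad j=1,\dots,k.$$
These points lie on smooth fibers of the conic bundle $x$. The surface $Y_n$ is defined over $\Q$ and has Picard number $11+k$. By Lemma \ref{g}, the automorphism $g^n$ induces an isomorphism
\begin{equation}\label{Yn}
Y_0\simeq Y_n .
\end{equation}
We keep the names of the curves of $Y$ for their proper transforms on $Y_n$.

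The map $\eta(x,y)=(x,-y)$ preserves the set of centers, so it lifts to an involution of $Y_n$. It exchanges $G_1$ and $G_2$. It acts nontrivially on all the other components of the fibers of $x$, except on the $M_e$, where $y^2/(x-e)$ is a coordinate. So the curves fixed pointwise by $\eta$ are $B$ and $B'$, of self-intersection number at most $-2$, and the three $(-1)$-curves $M_e$.

\begin{lemma}\label{faithful}
The action of $\Aut(Y_n)$ on $\Pic(Y_n)$ is faithful.
\end{lemma}

\begin{proof}
An automorphism acting trivially on $\Pic(Y_n)$ preserves the conic bundle and each curve of negative self-intersection. It acts trivially on the base, since there are more than two singular fibers. It preserves the divisor of the function $y$, whose components are negative curves. So it multiplies $y$ by a constant, and this constant is $1$ because $G_1$ is preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Range}]
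By \eqref{Yn}, the real surfaces $(Y_n,c\circ\eta)$ are real forms of $Y_0$. It suffices to show that each of them is isomorphic to only finitely many of the others.

Let $\varphi:Y_n\to Y_m$ be an isomorphism commuting with $c\circ\eta$. All the centers are real, so $c$ acts trivially on both Picard groups. By Lemma \ref{faithful}, the automorphism $\varphi^{-1}\circ c\circ\varphi\circ c$ is the identity. Hence $\varphi$ commutes with $c$, and therefore with $\eta$. By the description of the fixed curves of $\eta$, it respects the divisors $B+B'$ and $\sum M_e$.

On each $Y_n$, the divisor of the form $dx\wedge dy/y$ is
$$-B-B'+\sum_eM_e-2A-G_1-G_2 .$$
If $f$ denotes the class of a fiber of $x$, we obtain
$$-K_{Y_n}-B-B'+\sum_eM_e\ \sim\ f+A.$$
So $\varphi$ respects the class $f+A$. Since $(f+A)\cdot A=-2$, the moving part of $|f+A|$ is the pencil $|f|$. Thus $\varphi$ respects the conic bundles.

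The induced automorphism of the $x$-line permutes $\{1,4,9\}$, because $\varphi$ permutes the curves $M_e$. So it is one of six fixed M\"obius transformations. It maps the set
$$\Sigma_n=\{0,1,4,9,\infty\}\cup\big\{\tfrac{28}{3}+16^nj\ \big|\ 1\le j\le k\big\}$$
of singular values of $Y_n$ onto $\Sigma_m$. The sets $\Sigma_m$ are pairwise distinct, so at most six values of $m$ are possible for a given $n$.

Hence $Y_0$ has infinitely many real forms. Since $k\ge1$ was arbitrary, this covers every $\rho\ge12$.
\end{proof}

\end{document}
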